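\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{titlepage}
\vspace*{1.5in}
\begin{center}
{\bf\Large POSITIVE AND NEGATIVE ENERGY\\[6pt] IN CHIRAL GRAVITY}
\vskip 0.4in
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.5in
\begin{abstract}
The positive energy conjecture for chiral gravity, which is topologically massive gravity at $\mu\ell=1$ with Brown-Henneaux boundary conditions, is studied in the full nonlinear theory. The answer depends on the topology of space. If space is a plane, every smooth solution is locally $AdS_3$ and has non-negative energy, and no other coupling $\mu>0$ has this positivity property. The proof uses a spinor identity in which the two-surface twistor equation replaces Witten's equation. For every other topology the conjecture is false. Smooth complete initial data with arbitrarily negative energy are constructed, which are Einstein except in a compact shell around a black hole.
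\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Einstein gravity in three dimensions with cosmological constant $-1/\ell^2$ has black holes \cite{BTZ} and boundary gravitons \cite{BH}, but no waves in the bulk. A gravitational Chern-Simons term with coefficient $1/\mu$ turns it into topologically massive gravity (TMG) \cite{DJT}, which has one such wave. With the sign of the action that gives black holes positive mass, this wave has negative energy.

Li, Song and Strominger \cite{LSS} observed that at $\mu\ell=1$ the massive graviton degenerates with a boundary graviton of zero energy. They named this theory chiral gravity and conjectured that it is stable. Their evidence came from linearized modes and from BTZ black holes, and they left a nonlinear positive energy theorem as an open problem.

In this paper we solve that problem. We consider smooth spacelike slices $\Sigma$, each made of a compact core and finitely many ends with Brown-Henneaux falloff, in the precise sense of section 2.3. The energy $E$ is normalized to vanish for global $AdS_3$. We assume no symmetry and no smallness, and prove the following.

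(i) If $\mu\ell=1$ and $\Sigma$ is diffeomorphic to $\mathbb{R}^2$, then the Einstein equation holds on $\Sigma$ and $E\geq0$. Equality holds only if all right-moving Virasoro charges take their vacuum values.

(ii) If $\mu\ell>1$ and $\Sigma\cong\mathbb{R}^2$, then any solution which is not Einstein on $\Sigma$ has charges whose Virasoro orbit contains arbitrarily negative energies. Such solutions exist, and some have $E<0$. Positivity also fails for $0<\mu\ell<1$, so on the plane it holds exactly at $\mu\ell=1$.

(iii) Let $\mu\ell=1$, and let $\Sigma$ be the interior of any compact connected oriented surface with nonempty boundary, other than the disk. Then there are smooth complete initial data on $\Sigma$ with arbitrarily negative total energy. They are Einstein outside a compact annulus, and they evolve for a finite time to smooth solutions obeying the boundary conditions.

Thus the conjecture is true in the topological sector of the vacuum and false in all the others, including that of the BTZ black hole.

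Much work followed \cite{LSS}. The left-moving charges were shown to vanish \cite{Strominger}, and further linearized modes of negative energy were found \cite{CDWW,GJ,GKP}. The closest result to (i) is due to Maloney, Song and Strominger \cite{MSS}. They showed that non-Einstein perturbations of $AdS_3$ violate the boundary conditions at second order, and that stationary axisymmetric solutions are Einstein. They raised the possibility that all solutions are Einstein. Nonlinear spinor identities of Witten-Nester type \cite{Witten,Nester} were derived by Gibbons, Pope and Sezgin \cite{GPS} and by Sezgin and Tanii \cite{ST}. Both contain a Cotton tensor term of unknown sign, so the second gives positivity only in special cases such as Petrov type N. Comp\`ere, de Buyl and Detournay \cite{CBD} found a non-Einstein solution with a singularity and closed timelike curves, and asked whether regular ones exist (see also \cite{Cunliff}). At the level of smooth complete initial data, (i) and (iii) answer this question as well.

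Several of our tools are borrowed. The spinor equation is the three-dimensional analogue of Penrose's two-surface twistor equation \cite{Penrose}. The construction in (iii) follows the idea of gluing initial data to an exact exterior \cite{Corvino}, using solution operators with prescribed support as in \cite{MOT}.

Section 2 fixes the field equations and boundary conditions. Section 3 derives the spinor identity and solves the twistor equation. Section 4 proves (i) and (ii), and section 5 proves (iii). We close with a brief discussion. The appendix treats the evolution of initial data.

\section{Topologically Massive Gravity}

\subsection{Field equations}

We set $\ell=1$ and take $\mu>0$ and $G>0$. The trace of the TMG equation fixes the scalar curvature to be $-6$. The rest is an equation for the symmetric traceless tensor $S_{\mu\nu}=R_{\mu\nu}+2g_{\mu\nu}$,
\begin{equation}\label{eom}
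\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha S_{\beta\nu}+\mu S_{\mu\nu}=0 .
\end{equation}
Einstein metrics are those with $S=0$.

We use a first order notation, similar to that of \cite{Carlip}. Let $f_0,f_1,f_2$ be an orthonormal basis of $\mathbb{R}^{1,2}$ with $f_0$ future timelike, and define the cross product by
\begin{equation}
f_0\times f_1=f_2,\qquad f_1\times f_2=-f_0,\qquad f_2\times f_0=f_1 .
\end{equation}
Then $X\cdot(Y\times Z)$ is totally antisymmetric, with $\epsilon_{012}=1$, and
\begin{equation}\label{triple}
X\times(Y\times Z)=(X\cdot Y)Z-(X\cdot Z)Y .
\end{equation}
The dreibein $e$, the spin connection $\omega$ and $S=S^a{}_be^bf_a$ are vector-valued one-forms. Products of forms include the wedge product, so $e\times S=S\times e$. With $D=d+\omega\times{}$, the structure equations and (\ref{eom}) read
\begin{equation}\label{first}
De=0,\quad d\omega+\half\omega\times\omega+\half e\times e=e\times S,\quad DS+\mu\, e\times S=0,\quad e\cdot S=0 .
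\end{equation}
The last equation says that $S_{\mu\nu}$ is symmetric. For $\sigma=\pm1$ let $A_\sigma=\omega+\sigma e$, with covariant derivative $D_\sigma$ and curvature $F_\sigma$. Then (\ref{first}) becomes
\begin{equation}\label{sys}
F_\sigma=e\times S,\quad D_\sigma e=\sigma\, e\times e,\quad D_\sigma S=(\sigma-\mu)\,e\times S,\quad e\cdot S=0 .
\end{equation}
The second equation follows from $F_+=F_-$.

By \emph{initial data} we mean one-forms $A_+,A_-,S$ on a surface $\Sigma$ which obey (\ref{sys}), and for which $e=\half(A_+-A_-)$ spans a spacelike plane at each point. They determine the induced metric, the extrinsic curvature and, by tracelessness, every component of $S_{\mu\nu}$. The appendix shows that there are no further constraints. If $n$ is the future unit normal and $dA$ the area form, then on $\Sigma$
\begin{equation}\label{area}
e\times e=-2n\,dA,\qquad (e\cdot X)\wedge(e\cdot Y)=n\cdot(X\times Y)\,dA .
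\end{equation}

Our spinors are real and commuting, with two components. We use
\begin{equation}
\gamma(X)=X^a\gamma_a=\begin{pmatrix}X^1&X^2-X^0\\ X^2+X^0&-X^1\end{pmatrix},\qquad
\gamma(X)\gamma(Y)=X\cdot Y+\gamma(X\times Y),
\end{equation}
so that $D_\sigma=d+\half\gamma(A_\sigma)$ on spinors. The invariant pairing is $\la\psi,\chi\ra=\psi_1\chi_2-\psi_2\chi_1$. The bilinear $\la\psi,\gamma(X)\chi\ra$ is symmetric in $\psi$ and $\chi$, and $|\chi|^2\equiv\la\chi,\gamma(n)\chi\ra$ is positive definite.

\subsection{$AdS_3$ and BTZ solutions}

Let $u=t+\phi$ and $v=t-\phi$, with $\phi$ of period $2\pi$ and orientation $dt\wedge d\rho\wedge d\phi$. For any constants $T_L,T_R$ the metric \cite{Banados}
\begin{equation}\label{ban}
ds^2=d\rho^2-(e^\rho du-T_Re^{-\rho}dv)(e^\rho dv-T_Le^{-\rho}du)
\end{equation}
is Einstein. Its data at $t=0$ are $S=0$ and
\begin{equation}\label{bandata}
\half\gamma(A_+)=\begin{pmatrix}\half d\rho&T_Le^{-\rho}d\phi\\ e^\rho d\phi&-\half d\rho\end{pmatrix},\qquad
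\half\gamma(A_-)=-\begin{pmatrix}\half d\rho&e^{\rho}d\phi\\ T_Re^{-\rho} d\phi&-\half d\rho\end{pmatrix}.
\end{equation}
We also write $T_+=T_L$ and $T_-=T_R$. The holonomy of $A_\sigma$ around the circle has trace $2\cosh(2\pi\sqrt{T_\sigma})$.

Global $AdS_3$ has $T_L=T_R=-\frac14$. When $T_L,T_R>0$, the range $\rho\in\mathbb{R}$ gives the complete slice of a two-sided BTZ black hole. Its two ends have the same $T_L,T_R$, and its bifurcation circle lies at $e^{4\rho}=T_LT_R$.

\subsection{Boundary conditions and energy}

We require that each end has coordinates $(z,t,\phi)$, with $z=e^{-\rho}$, in which $\hat g=z^2g$ extends to $z=0$ as a $C^2$ metric and
\begin{equation}\label{bc}
\hat g=dz^2-du\,dv+z^2k_{\mu\nu}(t,\phi)\,dx^\mu dx^\nu+o(z^2).
\end{equation}
This is the Brown-Henneaux falloff, with the understanding that the subleading coefficients have limits and that the expansion can be differentiated twice. It allows the general non-Einstein Fefferman-Graham expansion of chiral gravity \cite{CBD}, and excludes the $z^2\log z$ term of log gravity. The slice $\Sigma$ is smooth, connected, oriented and compact outside the ends. In each end it is given by $t=0$.

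Put $T_L=k_{uu}$ and $T_R=k_{vv}$. The energy of an end is \cite{HMT,MSS}
\begin{equation}\label{energy}
E=\frac1{12\pi}\oint d\phi\,\Big[c_L\big(T_L+\tfrac14\big)+c_R\big(T_R+\tfrac14\big)\Big],\qquad
c_{L,R}=\frac3{2G}\Big(1\mp\frac1\mu\Big),
\end{equation}
and the total energy is the sum over ends. Chiral gravity has $\mu=1$ and $c_L=0$.

We need two consequences of (\ref{bc}). The first concerns $S$. The Schouten tensor of $g$ is $S-\half g$, so its conformal transformation law gives
\begin{equation}
S=\hat P+z^{-1}\hat\nabla dz+\half z^{-2}\big(1-|dz|^2_{\hat g}\big)\hat g ,
\end{equation}
where $\hat P$ is the Schouten tensor of $\hat g$. Let $i,j$ be boundary indices, $\eta=-du\,dv$ and $k_\parallel=\eta^{ij}k_{ij}$. Taking the limit $z\to0$ of the three terms in turn,
\begin{equation}
S_{ij}\to(-k_{ij}+\half k_\parallel\eta_{ij})+k_{ij}+\half k_{zz}\eta_{ij},\quad
S_{zz}\to-\half k_\parallel-k_{zz}+\half k_{zz},\quad S_{zi}\to0 .
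\end{equation}
Thus $S\to\half(k_\parallel+k_{zz})(\eta-dz^2)$. Since $S$ is traceless,
\begin{equation}\label{Szero}
k_\parallel+k_{zz}=0,\qquad S_{\mu\nu}\to0\quad\hbox{in the coordinates }(z,t,\phi).
\end{equation}

The second concerns the connections. Write $e=\hat e/z$ and define a vector $N$ by $dz=-N\cdot\hat e$. The torsion equation gives
\begin{equation}\label{weyl}
\omega=\hat\omega+e\times N .
\end{equation}
Let $\hat e_0=f_0dt-f_1dz+f_2d\phi$, and use it to view $k$ as a symmetric map of $\mathbb{R}^{1,2}$. In the symmetric frame $\hat e=\hat e_0+\half z^2k\hat e_0+o(z^2)$ one has $\hat\omega=zf_1\times k\hat e_0+o(z)$ and $N=f_1-\half z^2kf_1+o(z^2)$. In frame components (\ref{Szero}) says $k_{11}+k_{22}=k_{00}$, and therefore
\begin{equation}
\omega_\phi=\frac{f_0}z+\frac z2\big(-k_{00}f_0+k_{01}f_1+k_{02}f_2\big)+o(z),\qquad
e_\phi=\frac{f_2}z+\frac z2\,kf_2+o(z).
\end{equation}
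Since $4T_\pm=k_{00}\pm2k_{02}+k_{22}$, this gives
\begin{equation}\label{asym}
\begin{aligned}
\half\gamma(A_{+\phi})&=\begin{pmatrix}O(z)&zT_L+o(z)\\ z^{-1}+O(z)&O(z)\end{pmatrix},\\
\half\gamma(A_{-\phi})&=-\begin{pmatrix}O(z)&z^{-1}+O(z)\\ zT_R+o(z)&O(z)\end{pmatrix}.
\end{aligned}
\end{equation}

\section{Twistors on a spatial slice}

\subsection{A spinor identity}

The derivative of a spinor along $\Sigma$ splits into a gamma-trace and a gamma-traceless part. Witten's equation sets the trace to zero. We set the traceless part to zero instead, by requiring
\begin{equation}\label{tw}
D_\sigma\psi=\gamma(e)\chi\quad\hbox{on }\Sigma
\end{equation}
for some spinor $\chi$. Define the two-forms
\begin{equation}
U=\la\chi,\gamma(e\times e)\chi\ra,\qquad V=\la\chi,\gamma(e\times S)\psi\ra,\qquad W=\la\psi,\gamma(e\times S)\psi\ra .
\end{equation}
By (\ref{area}), $U=-2|\chi|^2dA$. The other two have no definite sign, and we will eliminate them.

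Applying $D_\sigma$ to (\ref{tw}) and using (\ref{sys}) gives
\begin{equation}
\half\gamma(e\times S)\psi=\sigma\gamma(e\times e)\chi-\gamma(e)\wedge D_\sigma\chi .
\end{equation}
Hence $\la\chi,\gamma(e)\wedge D_\sigma\chi\ra=\sigma U-\half V$. Also $\gamma(e)\wedge\gamma(e)=\gamma(e\times e)$, and $\gamma(S)\wedge\gamma(e)=\gamma(e\times S)$ because $e\cdot S=0$. It follows that
\begin{align}
d\la\chi,\gamma(e)\chi\ra&=\sigma U-2\la\chi,\gamma(e)\wedge D_\sigma\chi\ra=V-\sigma U,\\
d\la\psi,\gamma(S)\psi\ra&=(\sigma-\mu)W-2\la\psi,\gamma(S)\wedge D_\sigma\psi\ra=(\sigma-\mu)W-2V,\\
d\la\psi,D_\sigma\psi\ra&=\la D_\sigma\psi,\wedge D_\sigma\psi\ra+\half W=-U+\half W .
\end{align}
One combination is free of both $V$ and $W$:
\begin{equation}\label{id}
d\Big[\la\psi,\gamma(S)\psi\ra+2(\mu-\sigma)\la\psi,D_\sigma\psi\ra+2\la\chi,\gamma(e)\chi\ra\Big]=4\mu\,|\chi|^2dA .
\end{equation}
The first two terms in the bracket form the Witten-Nester charge of \cite{ST}. The third term, together with the choice (\ref{tw}), removes the curvature from the right hand side.

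\subsection{Solving the twistor equation}

From here to the end of section 4 we take $\Sigma\cong\mathbb{R}^2$. Extend $z$ to a smooth positive function in the interior and put $\psi=z^{-1/2}\hat\psi$. By (\ref{weyl}), equation (\ref{tw}) is equivalent to
\begin{equation}\label{twhat}
\hat D\hat\psi=\gamma(\hat e)\hat\chi,\qquad z^{-1/2}\chi=\hat\chi+\frac1{2z}\big(\gamma(N)+\sigma\big)\hat\psi ,
\end{equation}
where $\hat D=d+\half\gamma(\hat\omega)$. The first equation is regular on the compactified disk $\bar\Sigma$. In the frame of section 2.3 we impose
\begin{equation}\label{rh}
(\gamma_1+\sigma)\hat\psi=0\quad\hbox{at }z=0 .
\end{equation}

The metric induced by $\hat g$ is $C^2$ on $\bar\Sigma$. So there is a conformal map of $\bar\Sigma$ onto the closed disk $|w|\le1$, of class $C^{2,\alpha}$ up to the boundary. Pass to the frame in which $f_0$ is normal to $\Sigma$ and $\hat e^1+i\hat e^2$ is a positive multiple of $dw$, and set $\Psi=\hat\psi_1+i\hat\psi_2$. On $\Psi$, the matrix $\gamma_0$ acts as multiplication by $i$ and $\gamma_1$ as complex conjugation. Eliminating $\hat\chi$ from (\ref{twhat}) leaves $(\hat D_1+\gamma_0\hat D_2)\hat\psi=0$. At the boundary the new frame differs from the old one by a rotation through $\arg w$, which multiplies $\Psi$ by $w^{1/2}$. The problem therefore takes the form
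\begin{equation}\label{vekua}
\partial_{\bar w}\Psi+\alpha_1\Psi+\alpha_2\bar\Psi=0,\qquad \Psi=-\sigma w\bar\Psi\quad\hbox{on }|w|=1,
\end{equation}
with coefficients $\alpha_1,\alpha_2$ that are H\"older continuous on the closed disk.

This is an elliptic Riemann-Hilbert problem. It is Fredholm, its index does not depend on $\alpha_1,\alpha_2$, and its solutions are $C^1$ up to the boundary \cite{Vekua}. For $\alpha_1=\alpha_2=0$, Fourier series show that there is no cokernel and that the kernel consists of $\Psi=c-\sigma\bar cw$ with $c\in\mathbb{C}$. The real index is therefore two. We conclude that for each $\sigma$, equations (\ref{tw}) and (\ref{rh}) have at least two linearly independent solutions. They are smooth on $\Sigma$, and $\hat\psi\in C^1(\bar\Sigma)$.

\subsection{Boundary terms}

We return to the frame of section 2.3, in which spinors are antiperiodic in $\phi$. At $z=0$ we have $\hat\omega=0$, so (\ref{twhat}) reads
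\begin{equation}\label{bdry}
\partial_z\hat\psi=-\gamma_1\hat\chi,\qquad\partial_\phi\hat\psi=\gamma_2\hat\chi .
\end{equation}
Differentiating (\ref{rh}) along the boundary gives $\gamma_1\hat\chi=\sigma\hat\chi$ there. As $N=f_1+O(z^2)$,
\begin{equation}
\lim_{z\to0}z^{-1/2}\chi=\hat\chi+\half(\gamma_1+\sigma)\partial_z\hat\psi=\half(1-\sigma\gamma_1)\hat\chi=0 ,
\end{equation}
uniformly in $\phi$. Since $e_\phi=O(1/z)$, the third term in (\ref{id}) vanishes at infinity. The first term is $S_{\mu\nu}$ contracted with $\partial_\phi$ and with a vector whose coordinate components are bounded. It vanishes at infinity by (\ref{Szero}).

For the second term let $y(\phi)$ be the nonzero component of $\hat\psi$ at $z=0$. If $\sigma=-1$, then (\ref{bdry}) gives $\hat\psi_1=y+O(z)$ and $\hat\psi_2=zy'+o(z)$. Using (\ref{asym}) and integrating once by parts,
\begin{align}
\oint\la\psi,D_-\psi\ra&=\oint d\phi\,\Big[-\frac2z\hat\psi_2\partial_\phi\hat\psi_1+\frac1{z^2}\hat\psi_2^2-T_R\hat\psi_1^2\Big]+o(1)\nonumber\\
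&\to-\oint d\phi\,(y'^2+T_Ry^2).
\end{align}
If $\sigma=+1$, then $\hat\psi_2=y+O(z)$ and $\hat\psi_1=-zy'+o(z)$, and the same steps give the same result with $T_L$ in place of $T_R$. Integrating (\ref{id}) over $\Sigma$ we arrive at
\begin{equation}\label{key}
\Big(1-\frac\sigma\mu\Big)\oint d\phi\,\big(y'^2+T_\sigma y^2\big)=-2\int_\Sigma|\chi|^2dA .
\end{equation}
The prefactor on the left is proportional to the central charge of the sector $\sigma$.

\section{Positivity of energy}

\subsection{Chiral gravity on the plane}

We first show that if, for one value of $\sigma$, two independent solutions of (\ref{tw}) have $\chi=0$, then $S_{\mu\nu}=0$ on $\Sigma$. Such spinors are parallel for $A_\sigma$, so they are independent at every point. Hence $F_\sigma=e\times S$ vanishes on $\Sigma$. In a frame with $f_0=n$ this says
\begin{equation}
S_{01}=S_{02}=0,\qquad S_{00}=S_{11}+S_{22}=0 .
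\end{equation}
What remains of $S_{\mu\nu}$ is a traceless symmetric tensor on $\Sigma$. The constraint on $S$ in (\ref{first}) reduces to $DS=0$, whose tangential part is the Codazzi equation. So $S_{ww}$ is a holomorphic function on the disk. It tends to zero at the boundary by (\ref{Szero}), and hence vanishes by the maximum principle.

Now take $\mu=1$ and $\sigma=+1$. The left side of (\ref{key}) is zero, so every solution found in section 3.2 has $\chi=0$. Therefore
\begin{equation}
S_{\mu\nu}=0\quad\hbox{on }\Sigma .
\end{equation}
Any region of spacetime foliated by such slices is locally $AdS_3$.

It remains to bound the energy. When $S=0$, both connections are flat on the plane, and each has two parallel spinors. For a parallel spinor of $A_-$ put $(Y,P)=(z^{1/2}\psi_1,z^{-1/2}\psi_2)$. For $A_+$ put $(Y,P)=(z^{1/2}\psi_2,-z^{-1/2}\psi_1)$. By (\ref{asym}), the transport equation on a circle of constant $z$ converges uniformly, as $z\to0$, to
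\begin{equation}\label{hill}
Y'=P,\qquad P'=T_\sigma Y .
\end{equation}
A nonzero parallel spinor vanishes nowhere, so it has winding number zero in a frame that is regular on the plane. In the frame of section 2.3 it therefore changes sign and turns through the angle $-\pi$ around each circle. The same holds for $(Y,P)$, and in the limit for every nonzero solution of (\ref{hill}). These solutions cross the line $Y=0$ only clockwise. Thus every one of them is antiperiodic, and $Y$ has exactly one zero in $[0,2\pi)$.

By Sturm's oscillation theorem, the antiperiodic eigenfunctions of $-\partial_\phi^2+T_\sigma$ with one zero are those of the lowest two eigenvalues, counted with multiplicity \cite{Eastham}. Both of these eigenvalues are therefore zero, and $\oint(y'^2+T_\sigma y^2)\ge0$ for all antiperiodic $y$. Adding this inequality for $y=\cos\frac\phi2$ and $y=\sin\frac\phi2$ gives
\begin{equation}\label{bound}
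\oint d\phi\,\big(T_\sigma+\tfrac14\big)\ge0 .
\end{equation}
Equality makes both trial functions eigenfunctions, which forces $T_\sigma\equiv-\frac14$. Inequality (\ref{bound}) is the known bound on the vacuum orbit of the Virasoro group \cite{BFP,BO}. Inserting it in (\ref{energy}) proves (i).

\subsection{Massive gravitons}

For $\mu<1$ we have $c_L<0$. By (\ref{bound}), any nontrivial left-moving boundary graviton on $AdS_3$ then has negative energy. We now take $\mu>1$ and suppose that $S_{\mu\nu}$ is not identically zero on $\Sigma$. By section 4.1, for each $\sigma$ some solution of (\ref{tw}) and (\ref{rh}) has $\chi\not\equiv0$. Equation (\ref{key}) then gives, for each $\sigma$, an antiperiodic function $y$ with
\begin{equation}\label{neg}
\oint d\phi\,(y'^2+T_\sigma y^2)<0 .
\end{equation}
By approximation we may take $y$ smooth.

The Virasoro group acts on $T_\sigma$ in such a way that this quadratic form is invariant when $y$ has weight $-\frac12$. Consider the reparametrization $d\tilde\phi=d\phi/h^2$, where $h>0$ and $\oint h^{-2}d\phi=2\pi$. It maps $h$ to the constant function $1$, so
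\begin{equation}
\oint d\tilde\phi\;\tilde T_\sigma=\oint d\phi\,(h'^2+T_\sigma h^2).
\end{equation}
Choose $h=C\sqrt{y^2+\delta^2}$. The right side is at most $C^2\oint(y'^2+T_\sigma y^2+\delta^2T_\sigma)$. Since $y$ has a zero, the normalization forces $C\to\infty$ as $\delta\to0$. So the energy is unbounded below on the orbit.

To see that such solutions exist, consider the rotationally symmetric data
\begin{equation}
\begin{gathered}
e=f_1d\rho+rf_2\,d\phi,\qquad \omega=-bf_1d\rho+(r'f_0+rbf_2)\,d\phi,\\
S=pf_1d\rho+r(jf_0+qf_2)\,d\phi ,
\end{gathered}
\end{equation}
where $r,b,p,j,q$ depend on $\rho$. These obey $De=0$ and $e\cdot S=0$. With $\beta=r^2b$, the other constraints are
\begin{gather}
j=-\beta'/r^2,\qquad p+q=1-b^2-r''/r,\label{ax1}\\
(rj)'=r(\mu+b)p+r(\mu-b)q,\qquad (rq)'=r'p+r(\mu-b)j .\label{ax2}
\end{gather}
Given (\ref{ax1}), the last equation integrates to
\begin{equation}\label{ax3}
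2r^2q=r^2(1+b^2)-2\mu\beta+1-r'^2 ,
\end{equation}
where the constant is that of $AdS_3$. We use (\ref{ax1}) and (\ref{ax3}) to define $j,p,q$. One equation is left,
\begin{equation}\label{ax4}
(\mu+b)\big(r''-r+rb^2\big)=(\beta'/r)'-2rbq ,
\end{equation}
and for small prescribed $\beta(\rho)$ it determines $r$.

Take $\beta=\varepsilon\beta_1+c\beta_2$. Here $\beta_1\not\equiv0$ is smooth and supported in $(1,2)$, while $\beta_2$ is smooth, equal to $0$ for $\rho\le1$ and equal to $1$ for $\rho\ge2$. For $\rho\le1$ take $r=\sinh\rho$, which is a regular piece of $AdS_3$. To first order in $\varepsilon$ and $c$, (\ref{ax4}) gives $\mu(r'^2-r^2)'=2r'(\beta'/r)'$. Integrating by parts yields $r'^2-r^2=1-2c/\mu$ at $\rho=2$, so to this order
\begin{equation}
2r^2q\big|_{\rho=2}=-2\Big(\mu-\frac1\mu\Big)c .
\end{equation}
Since $\mu\neq1$, the implicit function theorem provides $c(\varepsilon)$ for which $q(2)=0$ exactly.

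For $\rho\ge2$ we have $j=0$, and (\ref{ax2}) becomes a homogeneous linear equation for $q$. Hence $S=0$ there. By (\ref{ax3}) the exterior is the slice $t=0$ of (\ref{ban}) with $T_\pm=-\frac14+\frac c2(\mu\pm1)$. The data thus evolve as described in the appendix. For $\varepsilon\neq0$ they are not Einstein, because $j\not\equiv0$, and so (\ref{neg}) applies. The $T_\sigma$ are constant and antiperiodic functions obey $\oint y'^2\ge\frac14\oint y^2$. Therefore $T_L,T_R<-\frac14$ and $E<0$. This proves (ii).

\section{Black holes with negative energy}

In this section $\mu=1$. We construct a weak non-Einstein shell which has $T_R>0$ on its inner side and $T_R<0$ on its outer side. Passing to a cover of the shell then makes the energy as negative as we like.

\subsection{Linearized shells}

The background, denoted by bars, is (\ref{bandata}) with $(T_L,T_R)=(1,0)$. The shell will occupy the annulus ${\cal A}=\{1\le\rho\le2\}$. The vectors $X_\pm=\bar A_{\pm\phi}$ obey $\bar D_\pm X_\pm=0$. The holonomy of $\bar A_+$ is hyperbolic, so the multiples of $X_+$ are the only $\bar D_+$-parallel vectors on $\cal A$. With $r^2=1+e^{2\rho}$ and the unit tangent $\hat t=\bar e_\phi/r$,
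\begin{equation}\label{X}
X_-=\frac{e^{2\rho}}r(n-\hat t\,),\qquad X_+=X_-+2r\hat t .
\end{equation}
Note that $X_-$ is null while $X_+$ is spacelike.

The linearized constraints on $S$ are $\bar D_+S_1=0$ and $\bar e\cdot S_1=0$. For any vector $\xi$, (\ref{sys}) gives
\begin{equation}\label{exi}
\bar e\cdot\bar D_+\xi=(\bar e\times\bar e)\cdot\xi-d(\bar e\cdot\xi).
\end{equation}
So every smooth one-form $\lambda$ supported in $\cal A$ yields a linearized solution,
\begin{equation}\label{lin}
S_1=\bar D_+\xi,\qquad \bar e\cdot\xi=\lambda,\qquad(\bar e\times\bar e)\cdot\xi=d\lambda .
\end{equation}
The last two equations fix the tangential and normal parts of $\xi$. Define
\begin{equation}
{\cal E}_\pm=\int_{\cal A}\Big[(X_\pm\cdot\xi)(n\cdot\xi)-\half(\xi\cdot\xi)(X_\pm\cdot n)\Big]dA .
\end{equation}
The integrand has the form of a Maxwell stress tensor, in line with the relation between massive gravitons and photons found in \cite{CDWW}.

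Two quadratic integrals will be needed. Let $a_1$ be the first order change of $A_+$, so that $\bar D_+a_1=\bar e\times S_1$. Integrating by parts and using (\ref{triple}),
\begin{align}
\int X_+\cdot(a_1\times S_1)&=\int X_+\cdot\big((\bar e\times S_1)\times\xi\big)\nonumber\\
&=\int\Big[\half(X_+\cdot\bar e)\wedge d(\xi\cdot\xi)-\lambda\wedge d(X_+\cdot\xi)\Big]=2{\cal E}_+ .\label{QL}
\end{align}
The last step uses $d(X_+\cdot\bar e)=-2(X_+\cdot n)dA$ and $d\lambda=-2(n\cdot\xi)dA$. Next, $\bar D_+X_-=2\bar e\times X_-$ and $\bar e\cdot S_1=0$ give
\begin{align}
\int X_-\cdot(S_1\times S_1)&=-2\int(\bar e\times X_-)\cdot(\xi\times S_1)=2\int\lambda\wedge(X_-\cdot S_1)\nonumber\\
&=2\int\lambda\wedge\Big[d(X_-\cdot\xi)-2\bar e\cdot(X_-\times\xi)\Big]=-8{\cal E}_- .\label{QR}
\end{align}
Here the last step uses $\lambda\wedge\bar e\cdot(X_-\times\xi)=[(X_-\cdot\xi)(n\cdot\xi)-(\xi\cdot\xi)(X_-\cdot n)]dA$, which follows from (\ref{area}).

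Fix a smooth function $\kappa(\rho)\not\equiv0$ supported in $(1,2)$ and a positive integer $m$. For $0\le\tau\le1$ take
\begin{align}
\lambda&=\kappa\cos m\phi\;d\phi+\frac{\kappa'-2\tau\kappa}m\sin m\phi\;d\rho,\\
\xi&=\frac\kappa r\cos m\phi\;(\tau n+\hat t\,)+\frac{\kappa'-2\tau\kappa}m\sin m\phi\;f_1 .
\end{align}
These satisfy (\ref{lin}), and (\ref{X}) gives
\begin{equation}
{\cal E}_-=\frac\pi2\int d\rho\;e^{2\rho}\Big[\frac{(1+\tau)^2\kappa^2}{r^2}+\frac{(\kappa'-2\tau\kappa)^2}{m^2}\Big],\qquad
{\cal E}_+={\cal E}_--2\pi\tau\int d\rho\;\kappa^2 .
\end{equation}
At $\tau=1$ we find ${\cal E}_+=-2\pi\int\kappa^2r^{-2}d\rho+O(m^{-2})$. We fix $m$ so large that this is negative. Then
\begin{equation}\label{signs}
{\cal E}_+\big|_{\tau=0}>0,\qquad{\cal E}_+\big|_{\tau=1}<0,\qquad\min_{0\le\tau\le1}{\cal E}_->0 .
\end{equation}
As we will see, ${\cal E}_+$ is the second order obstruction. Its counterpart around global $AdS_3$ has a fixed sign \cite{MSS}. Here it can change sign because $X_+$ is spacelike.

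\subsection{Exact shells}

We first need to solve the inhomogeneous linear equations without enlarging supports. Fix a smooth vector-valued two-form $\vartheta$ supported in the interior of $\cal A$, with $\int X_+\cdot\vartheta=1$. We claim that there is a pseudodifferential operator $K$ of order zero with the following property. If $\alpha$ and $\zeta$ are a vector-valued and a scalar two-form supported in $\cal A$, then $S=K(\alpha,\zeta)$ is supported in $\cal A$ and
\begin{equation}\label{K}
\bar D_+S=\alpha-\vartheta\int X_+\cdot\alpha,\qquad\bar e\cdot S=\zeta .
\end{equation}

We use Bogovski\u{\i}'s operator $B$ on a closed rectangle. It is pseudodifferential of order $-1$, it maps two-forms supported in the rectangle to one-forms supported there, and $dB\zeta=\zeta-\theta\int\zeta$ for a fixed smooth bump form $\theta$ \cite{CM}. Cover $\cal A$ by two rectangles, take a partition of unity in $\phi$, and apply $B$ in a $\bar D_+$-parallel frame on each. This solves the first equation of (\ref{K}) up to a remainder in a fixed finite-dimensional space of smooth forms supported in the interior. The remainder has zero pairing with $X_+$, and hence with every parallel vector. By Poincar\'e duality it is $\bar D_+$ of a smooth compactly supported form, which we choose linearly. This gives a solution $S'$ of the first equation, of order $-1$ in $\alpha$.

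In the same way write $\zeta-\bar e\cdot S'=-d\lambda'+\zeta'$, where $\lambda'$ is given by an operator of order $-1$ and $\zeta'$ is a smooth remainder of finite rank. Define $\xi'$ by $\bar e\cdot\xi'=\lambda'$ and $(\bar e\times\bar e)\cdot\xi'=\zeta'$. By (\ref{exi}), $S=S'+\bar D_+\xi'$ solves both equations. This proves the claim.

Now let $\varepsilon>0$ be small. Given any $S$ supported in $\cal A$, we define $A_\pm$ as follows. For $\rho\le1$ they are the BTZ data (\ref{bandata}) with
\begin{equation}
(T_L,T_R)=(1,\varepsilon^3).
\end{equation}
For $\rho\ge1$ we keep $A_{\pm\rho}=\pm f_1$ and solve $F_\pm=e\times S$, that is,
\begin{equation}\label{ode}
\partial_\rho A_{\pm\phi}\pm f_1\times A_{\pm\phi}=f_1\times S_\phi+\half S_\rho\times(A_{+\phi}-A_{-\phi}).
\end{equation}
These are linear ordinary differential equations in $\rho$. The Sobolev space $H^3({\cal A})$ is an algebra on which radial integration is bounded, so $A_\pm\in H^3({\cal A})$ depend smoothly on small $S\in H^3$.

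With $a=A_+-\bar A_+$, the remaining constraints are $\bar D_+S=-a\times S$ and $\bar e\cdot S=-(e-\bar e)\cdot S$. Consider therefore
\begin{equation}\label{fix}
S=\varepsilon S_1-K\big(a\times S,\;(e-\bar e)\cdot S\big).
\end{equation}
The nonlinear terms contain no derivatives and are supported in $\cal A$. On a ball of radius $O(\varepsilon)$ in the space of $H^3$ forms supported in $\cal A$, they have size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. So (\ref{fix}) has a unique solution in this ball. It is continuous in $\tau$, and $S=\varepsilon S_1+O(\varepsilon^2)$ uniformly in $\tau$.

This solution is smooth. To see this, let $S^{(i)}$ be the iterates of (\ref{fix}) starting from zero, and let $\partial^I$ be a coordinate derivative of order $s+1\ge4$. The commutator $[\partial^I,K]$ has order $s$. In the Leibniz expansion of the nonlinear terms, only those with all derivatives on one factor are not controlled by $\|S^{(i)}\|_{H^s}$, and in these the other factor is $O(\varepsilon)$. Equation (\ref{ode}) bounds $\partial^I(A_\pm-\bar A_\pm)$ in $L^2$ by a fixed multiple of $\|\partial^IS^{(i)}\|_{L^2}$ plus lower order terms. Hence
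\begin{equation}
\|\partial^IS^{(i+1)}\|_{L^2}\le C\varepsilon\,\|\partial^IS^{(i)}\|_{L^2}+C_s ,
\end{equation}
where $C$ is independent of $s$, and $C_s$ depends only on $s$ and a bound for $\|S^{(i)}\|_{H^s}$. If $C\varepsilon<1$, induction on $s$ bounds the iterates in every $H^s$.

By (\ref{K}), the solution of (\ref{fix}) obeys all the constraints provided that the single number $\int X_+\cdot(a\times S)$ vanishes. From (\ref{QL}),
\begin{equation}
\int X_+\cdot(a\times S)=2\varepsilon^2{\cal E}_++O(\varepsilon^3).
\end{equation}
For small $\varepsilon$ this has opposite signs at $\tau=0$ and $\tau=1$, by (\ref{signs}). It therefore vanishes at some intermediate $\tau$, which we now fix. We have obtained exact smooth initial data for $\rho\le3$.

For $2\le\rho\le3$ the connections $A_\pm$ are flat and within $O(\varepsilon)$ of $\bar A_\pm$. The background holonomies are different from $\pm1$, so near them the conjugacy classes are the level sets of the trace. Also $2\cosh(2\pi\sqrt T)$ has nonzero derivative at $T=0$ and $T=1$. Hence there are constants $(T_L^{\rm out},T_R^{\rm out})$ near $(1,0)$ for which the holonomies of (\ref{bandata}) are conjugate to ours by matrices near the identity.

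Comparing parallel frames, $A_\pm$ are then gauge transforms of (\ref{bandata}) on $2\le\rho\le3$ by maps $\exp Z_\pm$, with $Z_\pm$ small in $C^1$. Multiply $Z_\pm$ by a cutoff equal to $1$ near $\rho=2$ and to $0$ near $\rho=3$. The resulting connections are still flat, and $e$ is still spacelike because it is close to $\bar e$. So they are initial data with $S=0$. We continue them to $\rho=\infty$ by (\ref{bandata}).

To compute $T_R^{\rm out}$ we use the connection $\tilde A=A_-+\half S$, which also appears in the Witten equation of \cite{ST}. It agrees with $A_-$ outside the shell. Since $D_-S=-2e\times S$, its curvature is exactly
\begin{equation}
\tilde F=\tfrac18\,S\times S .
\end{equation}
Let $M(\rho,\phi)$ be its holonomy around the circle through $(\rho,\phi)$. Then
\begin{equation}
\partial_\rho\tr M=-\half\oint d\phi\,\tr\big(M\gamma(\tilde F_{\rho\phi})\big),\qquad M=1-\pi\gamma(X_-)+O(\varepsilon).
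\end{equation}
By (\ref{QR}), the change of $\tr M$ across the shell is
\begin{equation}
\frac\pi8\int X_-\cdot(S\times S)+O(\varepsilon^3)=-\pi\varepsilon^2{\cal E}_-+O(\varepsilon^3).
\end{equation}
On either side $\tr M=2+4\pi^2T_R+O(T_R^2)$, and therefore
\begin{equation}\label{out}
T_R^{\rm out}=-\frac{\varepsilon^2}{4\pi}{\cal E}_-+O(\varepsilon^3).
\end{equation}
In view of (\ref{signs}) we can fix $\varepsilon$ so small that $T_R^{\rm out}+\varepsilon^3<0$.

\subsection{Covers and other topologies}

Pull the data back by the covering map $\phi\to\nu\phi$, where $\nu$ is a positive integer. After a shift of $\rho$ by $\log\nu$, this multiplies $T_L$ and $T_R$ in (\ref{bandata}) by $\nu^2$. We obtain smooth complete data on the cylinder, whose two ends have total energy
\begin{equation}
E=\frac{\nu^2}{2G}\big(T_R^{\rm out}+\varepsilon^3\big)+\frac1{4G}.
\end{equation}
This tends to $-\infty$ with $\nu$, which proves (iii) for the cylinder.

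All remaining surfaces $\Sigma$ have negative Euler characteristic. For these we cut the cylinder at the bifurcation circle of the inner black hole, which has $(T_L,T_R)=\nu^2(1,\varepsilon^3)$, and replace the inner end by an Einstein interior. Such interiors are known from multi-black-hole spacetimes \cite{Barbot,BKS}. We need one with a smooth slice that agrees with (\ref{bandata}) near each horizon, so we give the argument.

Let $\Sigma'$ be the double of $\bar\Sigma$. It is a closed surface of genus at least two, on which the boundary curves $C_1,\dots,C_k$ are disjoint, simple, essential and pairwise non-homotopic. Using Fenchel-Nielsen coordinates, choose two hyperbolic metrics on $\Sigma'$ in which $C_i$ has lengths $4\pi\sqrt{T_{L,i}}$ and $4\pi\sqrt{T_{R,i}}$. We take $(T_{L,1},T_{R,1})=\nu^2(1,\varepsilon^3)$, and $T_{L,i}=T_{R,i}=1$ for $i>1$.

Mess's theorem \cite{Mess,BSe} gives a globally hyperbolic, locally $AdS_3$ spacetime $\Sigma'\times\mathbb{R}$ whose left and right holonomies are those of the two metrics. It is the quotient of a convex domain in $AdS_3$. This domain meets the boundary $\mathbb{RP}^1\times\mathbb{RP}^1$ in the graph of the orientation-preserving homeomorphism that conjugates the two holonomies, and it contains the geodesic between any two points of the graph. In particular $C_i$ is represented by a closed spacelike geodesic, whose lift joins the two fixed points of its holonomy on the graph. A neighborhood of this geodesic is determined by the holonomy. It is therefore isometric to a neighborhood of the bifurcation circle of the BTZ black hole with parameters $(T_{L,i},T_{R,i})$.

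The union of these closed geodesics is embedded and acausal. Indeed, the endpoints $a,b$ and $c,d$ of two different lifts are distinct and unlinked, so we may label them in the cyclic order $a,b,c,d$. Represent them by null vectors of $\mathbb{R}^{2,2}$ with negative mutual products, normalized by $(a,b)=(c,d)=-\frac12$. The ratio $(a,c)(b,d)/[(a,b)(c,d)]$ is the product of one cross ratio from each $\mathbb{RP}^1$. Both exceed one, by Ptolemy's relation. For points $x=e^sa+e^{-s}b$ and $x'=e^{s'}c+e^{-s'}d$ on the two lifts this gives
\begin{equation}
-(x,x')\ge2\sqrt{(a,c)(b,d)}>1 ,
\end{equation}
so $x$ and $x'$ are spacelike separated.

Thicken each geodesic to a thin collar of the BTZ slice $t=0$. The collars are still acausal, because the spacetime is strongly causal and its causal relation is closed. By a theorem of Bernal and S\'anchez, any compact acausal spacelike hypersurface with boundary in a globally hyperbolic spacetime, connected or not, extends to a smooth spacelike Cauchy surface \cite{BSa}. Cut such a surface along the geodesics and keep the half diffeomorphic to $\bar\Sigma$.

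At $C_1$ attach the outer part of our cylinder, including the shell. At the other $C_i$ attach BTZ exteriors. The data agree on the collars, so the result is smooth and complete. Its total energy is
\begin{equation}
E=\frac1{2G}\Big(\nu^2T_R^{\rm out}+\frac14\Big)+\frac{5(k-1)}{8G},
\end{equation}
which tends to $-\infty$ with $\nu$. Together with the appendix, this proves (iii).

\section{Conclusion and Discussion}

We have found that the picture proposed in \cite{LSS} holds exactly when space is a plane. Massive gravitons of any amplitude lead to negative energy for $\mu\ell>1$. At $\mu\ell=1$ the boundary conditions remove them altogether. Both facts follow from (\ref{key}), which equates a bulk integral of definite sign to a boundary term proportional to a central charge.

The topology entered through the existence of solutions to the twistor equation. The index of that problem is twice the Euler characteristic, so it is positive only for the disk. Section 5 shows that this restriction is necessary. Around a black hole the massive graviton can satisfy the Brown-Henneaux conditions, and the energy has no lower bound. A version of chiral gravity with both black holes and positive energy must therefore restrict the solutions by some further condition.

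Two limits of these results should be noted. Statements (i) and (ii) assume the regularity at infinity specified in (\ref{bc}). The non-Einstein solutions are constructed only for a finite time, and we make no claim about their late-time behavior. It would be interesting to determine that behavior, and to learn whether they have complex counterparts which affect the partition function computed in \cite{MSS}.

\appendix
\section{The initial value problem}

Here we show, for any $\mu$, that smooth initial data which agree with (\ref{bandata}) in each end evolve to a solution of (\ref{eom}) with the asymptotics (\ref{bc}).

Choose a frame with $e^0=0$ on $\Sigma$, and use the gauge $e_t=f_0$, $\omega_t=0$. The unknowns are the spatial components $e_i,\omega_i$ and the five frame components of a symmetric traceless tensor $S_{ab}$. Thus $e\cdot S=0$ holds identically. Define
\begin{equation}
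\Theta=De,\qquad\Phi=d\omega+\half\omega\times\omega+\half e\times e-e\times S,\qquad
Q_{ab}=\epsilon_a{}^{cd}\nabla_cS_{db}+\mu S_{ab},
\end{equation}
where $\nabla$ is the connection $\omega$. We must arrange that all three vanish. The tensor $Q_{ab}$ is traceless, and its antisymmetric part is dual to $\nabla^aS_{ab}$.

Let $I,J=1,2$ be frame indices, and let a circle denote the symmetric traceless part in these indices. As evolution equations we take
\begin{equation}\label{evol}
\Theta_{ti}=0,\qquad\Phi_{ti}=0,\qquad Q_{[ab]}=0,\qquad Q^\circ_{IJ}=0 .
\end{equation}
The first two give $\partial_te_i$ and $\partial_t\omega_i$ algebraically, and they preserve $e^0_i=0$. Up to terms without derivatives, the last two are
\begin{equation}
\partial_tS_{00}=\partial_IS_{0I},\qquad
\partial_tS_{0I}=\partial_JS^\circ_{IJ}+\half\partial_IS_{00},\qquad
\partial_tS^\circ_{IJ}=(\partial_IS_{0J})^\circ ,
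\end{equation}
where $\partial_I$ is the derivative along the frame. This block is symmetrized by the quadratic form $\half S_{00}^2+S_{0I}S_{0I}+S^\circ_{IJ}S^\circ_{IJ}$. So (\ref{evol}) is a quasilinear symmetric hyperbolic system. Such a system has a unique smooth solution for a short time near any compact part of $\Sigma$, with finite speed of propagation \cite{Taylor}.

To propagate the constraints, let $\Xi=DS+\mu\,e\times S$. The two-form $\Xi_b$ is the dual of $Q_{ab}$ on the index $a$, plus $S_{bc}\Theta^c$. Using (\ref{triple}) and $e\cdot S=0$, the Bianchi identities become
\begin{equation}
\begin{gathered}
D\Theta=\Phi\times e,\qquad D\Phi=\Theta\times(e-S)+e\times\Xi,\\
D\Xi=\Phi\times S+\mu\,\Theta\times S-\mu\,e\times\Xi .
\end{gathered}
\end{equation}
Given (\ref{evol}), the only independent components left are $\Theta_{12}$, $\Phi_{12}$ and $Q_{0b}$, with $Q_{IJ}=\half Q_{00}\delta_{IJ}$. The first two identities express $\partial_t\Theta_{12}$ and $\partial_t\Phi_{12}$ linearly in these components. The third, after $D\Theta$ is eliminated with the first, does the same for
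\begin{equation}
\partial_tQ_{00}-\partial_IQ_{0I}\qquad\hbox{and}\qquad\partial_tQ_{0I}-\half\partial_IQ_{00}.
\end{equation}
This is a homogeneous linear symmetric hyperbolic system. Its initial values vanish by (\ref{sys}), so $\Theta$, $\Phi$ and $Q$ vanish throughout, and the metric solves (\ref{eom}).

Finally, the equations for $S_{ab}$ are linear and homogeneous in $S_{ab}$. For a short time $S$ therefore stays zero outside a neighborhood of its initial support. There the metric is locally $AdS_3$, and in each end it is isometric near $\Sigma$ to (\ref{ban}), which has the same data. Attaching the region $\rho>\rho_0$, $|t|<t_0$ of (\ref{ban}) to each end gives a smooth spacetime around $\Sigma$ that obeys (\ref{bc}).

\end{document}
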